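# Diffusive Waves of Space-Time Complexity in Smooth Torus Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directional complexity of Afraimovich and Zaslavsky counts the $\epsilon$-separated orbits that stay, during a time $t$, in a window of size $s$ moving with velocity $v$. We find how its growth rate depends on $s$ for every $C^\infty$ diffeomorphism of the two-torus homotopic to the identity or to a Dehn twist, and for every $v$ in the interior of the rotation set. At a discrete, possibly empty, set of rational velocities, a finite window already holds all the entropy. At every other velocity the window lowers the entropy per unit time by $\lambda/s^2+o(s^{-2})$. Here $\lambda$ is the lowest Dirichlet eigenvalue of the window for a diffusion matrix, and this matrix is minus the inverse Hessian of the directional entropy. The entropy wave in logarithmic variables therefore has speed $1/2$, whatever islands and sticky sets are present. The result applies to the four-fold web map at every nonzero parameter and to the standard map without rotational invariant circles.

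## Lead Paragraph

Chaotic orbits of a Hamiltonian map can stick to islands and perform long flights. One may expect these events to change the way the number of distinguishable orbits depends on the room available to them. We prove that for smooth maps of the torus with chaotic transport they do not. Except at isolated velocities, the entropy lost by confining orbits to a large region equals the escape rate of an ordinary diffusion from that region. The reason is that a flight can be interrupted at many different moments, each time with a bounded loss of distance, so interrupted flights outnumber uninterrupted ones.

## I. Introduction

Afraimovich and Zaslavsky [1] proposed to describe Hamiltonian chaos by a complexity function $C(\epsilon;t,s)$ of a time and a length. Their central claim concerns the variables $\xi=\ln s$ and $\eta=\ln t$. If $t$ and $s$ enter through a power law $t^\beta/s^\alpha$, then the entropy is constant on fronts $\xi=c\eta+\mathrm{const}$, and the speed $c=\beta/\alpha$ is half of the transport exponent $\mu$. The power law was an assumption. They also used Milnor's windows [2] to define a directional complexity, and suggested from simulations of the web map that its exponents vary with the direction.

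Later rigorous work concerns the leading exponential rate. Afraimovich, Courbage and Glebsky [3] computed the directional entropy, in the limit of infinitely wide windows, for piecewise affine Markov maps of the circle. The entropy of measures with a given rotation vector was studied in [4,5], and is analytic for uniformly hyperbolic systems [5]. For general torus maps, interior rotation vectors are realized on compact invariant sets [6]. A correction of order $s^{-2}$ is classical for binary sequences with bounded running sum [7] and for independent random steps [8]. We know of no such result for smooth maps with a mixed phase space.

Our main result is the expansion

$$H(sW,v)=H(v)-\frac{\lambda(W,\Gamma(v))}{s^2}+o(s^{-2}),\qquad \Gamma(v)=-\big(\operatorname{Hess}H(v)\big)^{-1}, \tag{1}$$

for the entropy in a window of shape $W$, size $s$ and velocity $v$. It yields both the speed and the amplitude of the entropy wave, with no assumption of hyperbolicity, ergodicity or genericity.

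We use the symbolic dynamics of Sarig [9] and the theory of Buzzi, Crovisier and Sarig [10–12]. This theory gives exponential tails of return times for measures of maximal entropy. Luo and Yang [13] extended it to potentials whose oscillation is below the topological entropy. To reach all velocities we need arbitrarily large multiples of the displacement as potentials. We handle them by inserting pauses into the fastest flights, using the mesh of invariant manifolds found by Addas-Zanata [14,15]. The count of confined orbits then becomes an exit problem for a random walk.

## II. Preliminary comments on transport on the torus

Let $f$ be a diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $F$ a lift, so that $F(z+k)=F(z)+Ak$ for $k\in\mathbb Z^2$. We treat two cases together.

- If $A$ is the identity, put $d=2$ and let $\Pi$ be the identity of $\mathbb R^2$.
- If $A$ is a Dehn twist $(k_1,k_2)\mapsto(k_1+lk_2,k_2)$, $l\neq0$, put $d=1$ and let $\Pi$ be the second coordinate, the momentum.

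In both cases $\Pi A=\Pi$. Hence the displacement

$$\psi_n(x)=\Pi(F^nz-z)\in\mathbb R^d$$

depends only on the projection $x$ of $z$. It is the Birkhoff sum of $\psi=\psi_1$.

An invariant probability measure $\nu$ has entropy $h(\nu)$ and rotation vector $\rho(\nu)=\int\psi\,d\nu$. These vectors form the compact convex *rotation set* $\mathcal R$. We put $b(q)=\max_{v\in\mathcal R}q\cdot v$, and call $h(\nu)+q\cdot\rho(\nu)$ the *$q$-pressure* of $\nu$. The letter $C$ without arguments denotes constants that may change from line to line.

## III. Definitions of complexity in a moving window

### A. Complexity function and entropy

We follow [1, Sec. VII], with the confinement condition written as in [3].

**Definition 1.** For a compact set $V\subset\mathbb R^d$, let $C(\epsilon;t,V,v)$ be the largest number of mutually $(\epsilon,t)$-separated points of $\mathbb T^2$, each having a lift $z$ with

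$$\Pi F^nz-nv\in V,\qquad 0\le n\le t .$$

**Definition 2.** The entropy in the window and the directional entropy are

$$H(V,v)=\lim_{\epsilon\to0}\limsup_{t\to\infty}\frac1t\ln^+C(\epsilon;t,V,v),\qquad H(v)=\sup_VH(V,v).$$

Measuring separation in the plane ($d=2$) or the cylinder ($d=1$) gives the same entropies.

From now on $W$ is a compact convex set with $0$ in its interior. The choice $V=sW$ gives a complexity function of $(\epsilon;t,s)$. For a positive definite matrix $\Gamma$, let $\lambda(W,\Gamma)$ be the lowest Dirichlet eigenvalue in $W$ of $-\mathcal L$, where

$$\mathcal L=\tfrac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_j .$$

### B. Results

The first theorem identifies the leading term in every direction.

**Theorem 1.** *If $Df$ is Hölder continuous, then for every $v\in\mathbb R^d$*

$$H(v)=\sup\{h(\nu):\ \nu\text{ ergodic},\ \rho(\nu)=v\},$$

*where the supremum of the empty set is $0$.*

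The second theorem is the main result.

**Theorem 2.** *Let $f$ be $C^\infty$ and $\operatorname{int}\mathcal R\ne\emptyset$. There is a set $\mathcal E\subset\operatorname{int}\mathcal R$ of rational vectors, without accumulation points in $\operatorname{int}\mathcal R$, such that the following holds.*

*(a) On $\operatorname{int}\mathcal R\setminus\mathcal E$ the function $H$ is positive and real analytic, with negative definite Hessian.*

*(b) For $v\in\operatorname{int}\mathcal R\setminus\mathcal E$ and every $W$, expansion (1) holds as $s\to\infty$. If $\partial W$ is smooth, in particular if $d=1$, the error is $O(s^{-3}\ln s)$.*

*(c) For the same $v$ there is an ergodic measure $\nu_v$ with $\rho(\nu_v)=v$, $h(\nu_v)=H(v)$ and*

$$\int(\psi_t-tv)(\psi_t-tv)^{\mathsf T}d\nu_v=t\,\Gamma(v)+O(\sqrt t). \tag{2}$$

*(d) For $v\in\mathcal E$ and every $W$, one has $H(sW,v)=H(v)$ for all large $s$.*

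*The set $\mathcal E$ is empty if $f$ is topologically transitive.*

## IV. Symbolic description of orbits

### A. Known results

Ergodic measures with one positive and one negative Lyapunov exponent are divided into *classes* by the homoclinic relation [10]. Every ergodic measure of positive entropy belongs to a class. A class $Y$ contains a periodic orbit $O$. All measures of $Y$ are carried by the compact invariant set $\mathrm{HC}(Y)$, the closure of the transverse intersections of $W^u(O)$ and $W^s(O)$. We call $Y$ *chaotic* if it contains a measure of positive entropy. It then contains the periodic orbits of a horseshoe [10,17].

For $C^\infty$ maps we use three facts.

**(F1)** For each $\chi>0$, only finitely many classes contain a measure of entropy above $\chi$. A transitive map has at most one chaotic class. If $Y$ is chaotic, every ergodic measure of positive entropy on $\mathrm{HC}(Y)$ belongs to $Y$ [10, Theorems 1 and 2].

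**(F2)** Given a horseshoe and a $C^\infty$ arc, the points whose stable manifold is nowhere tangent to the arc are dense in the horseshoe. This is the dynamical Sard theorem [10, Sec. 4].

**(F3)** Entropy is upper semicontinuous on invariant measures [18]. If ergodic measures $\nu_n$ converge to an ergodic measure $\nu$ and $h(\nu_n)\to h(\nu)>0$, then the Lyapunov exponents converge [11].

A *coding* is the two-sided Markov shift $(\Omega,\sigma)$ of a countable, locally finite graph, together with a Hölder map $\pi:\Omega\to\mathbb T^2$. We require that $\pi\sigma=f\pi$ and that $\pi$ preserve the entropy of every invariant measure. It is a *coding of $Y$* if the graph is strongly connected and ergodic measures project into $Y$.

**(F4)** If $Df$ is Hölder and $\chi>0$, each chaotic class has a coding to which all its measures of entropy above $\chi$ have ergodic lifts [9,10].

**(F5)** Let $\varphi$ be a Hölder function, and let $P_Y$ be the supremum of the pressures $h(\nu)+\int\varphi\,d\nu$ over a class $Y$. Suppose that there is $\chi>0$ with the following property. Whenever a sequence in $Y$ converges and its pressures tend to $P_Y$, the limit is ergodic, has exponents $\lambda^-<-\chi<\chi<\lambda^+$, and the exponents converge to those of the limit. Then there are a coding of $Y$, a finite set $\mathcal A$ of vertices, and numbers $\delta_0>0$, $P_0<P_Y$ such that:

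- every measure of $Y$ with pressure above $P_0$ has an ergodic lift;
- every ergodic measure on $\Omega$ with pressure above $P_0$ gives mass at least $\delta_0$ to $\{\omega:\omega_0\in\mathcal A\}$.

Statement (F5) combines the criterion for strong positive recurrence [12, Theorem 3.1 and Remark 3.5] with the coding theorem of [12] for such potentials (see also [13, Theorem 3.10]). We have written strong positive recurrence of the shift in its equivalent form as a pressure gap at infinity [12,19].

### B. Loops

Take any coding and use long central blocks of symbols as new vertices. This preserves all the properties above. By uniform continuity, the images under $\pi$ and $f\pi$ of each vertex cylinder then have diameter below $1/10$.

For each vertex choose a lift of its image near the unit square. This defines a bounded lift $\tilde\pi$ of $\pi$. The integer vector $F\tilde\pi(\omega)-\tilde\pi(\sigma\omega)$ is bounded. It varies by less than $1$ on each edge cylinder, so it depends only on the edge. For a path $w$ with $|w|$ edges, let $D(w)$ be the image under $\Pi$ of the sum of these vectors. Then

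$$|D(w)|\le C|w|,\qquad |\psi_n(\pi\omega)-D(\omega_0\dots\omega_n)|\le C. \tag{3}$$

When $v$ is fixed we write $X(w)=D(w)-|w|v$.

A *loop* at a vertex $a$ is a path from $a$ to $a$ with no intermediate visit to $a$. A *word* is a concatenation of loops at $a$, and its *partial sums* are the values of $X$ on its initial subwords. Give a path the *weight* $e^{q\cdot D(w)-\zeta|w|}$, and let $\Phi_a(q,\zeta)$ be the total weight of the loops at $a$. We write $\operatorname{Ent}$ for Shannon entropy. The formulas of Kac and Abramov give two facts.

**(L1)** A distribution $p$ on loops with finite mean length defines, by independent concatenation, an ergodic measure with entropy $\operatorname{Ent}(p)/\mathbb E|\ell|$ and rotation vector $\mathbb ED/\mathbb E|\ell|$. Taking $p$ proportional to the weights of finitely many loops shows that $\Phi_a(q,\zeta)\le1$ if no measure on $\Omega$ has $q$-pressure above $\zeta$.

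**(L2)** Suppose that an ergodic measure charges $a$, and let $w_n$ be the word of its first $n$ loops, given a start at $a$. Its rotation vector is $\mathbb ED(w_1)/\mathbb E|w_1|$ and its entropy is $\inf_n\operatorname{Ent}(w_n)/\mathbb E|w_n|$. By Jensen's inequality, its $q$-pressure is at most $\zeta$ whenever $\Phi_a(q,\zeta)\le1$. The same inequality with $q=0$, $\zeta=h_{\rm top}(f)$ shows that $\operatorname{Ent}(w_1)<\infty$.

### C. Windows and invariant sets

Let $Z(V,v)$ be the set of $x$ for which the whole sequence $\psi_n(x)-nv$, $n\ge0$, fits into a translate of $V$. It is compact and forward invariant, and all its invariant measures have rotation vector $v$. Let $h(V,v)$ be its topological entropy, taken as $0$ if it is empty. Write $V^R$ for the closed $R$-neighborhood of $V$.

**Proposition 1.** *(i) $H(V,v)\le h(V,v)\le H(V^1,v)$.*

*(ii) Consider the words at a vertex of a coding whose loops have length at most $T$ and whose partial sums lie in $V$. If the sum of $e^{-\zeta|w|}$ over these words diverges, then $h(V^{CT},v)\ge\zeta$.*

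*Proof.* Let $Z_t$ be defined like $Z(V,v)$, with $n\le t$. These compact sets decrease to $Z(V,v)$, and $f^jZ_t\subset Z_{t-j}$. Take $(\epsilon,t)$-separated subsets of $Z_t$ and average their uniform measures over $t$ iterates. By Misiurewicz's proof of the variational principle [20, Theorem 8.6], some limit measure is invariant and has entropy at least the upper growth rate of these subsets. The averaged measure gives mass at least $1-m/t$ to $Z_m$, so the limit is carried by $Z(V,v)$. This proves the first inequality. For the second, if $y+\psi_n(x)-nv\in V$ for all $n$, choose a lift $z$ of $x$ with $|\Pi z-y|\le1$.

For (ii), apply the same argument to the shift of the finite graph formed by the loops of length at most $T$. By (3), the words in question give orbit segments confined to $V^{CT}$. Distinct words are distinct paths, and divergence implies that their number has upper growth rate at least $\zeta$. Project the resulting measure by $\pi$. ∎

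## V. Flights and trappings

In this section and in Sec. VI A, the map satisfies the hypotheses of Theorem 2.

### A. The mesh

Fix a rational $v_0\in\operatorname{int}\mathcal R$. By [14], $f$ has a periodic saddle with rotation vector $v_0$ and a *full mesh*. This means that, for a lift $z_0$ and every $k\in\mathbb Z^2$, the curve $W^u(z_0)$ has a topologically transverse intersection with $W^s(z_0)+k$. In other words, it passes locally from one side of that curve to the other.

Let $r$ be twice the period and $G$ the lift of $f^r$ that fixes $z_0$. Then $G^n(z+k)=G^nz+A^{rn}k$. For a unit vector $e\in\mathbb R^d$ put

$$M_n(e)=\max_z\,e\cdot\Pi(G^nz-z),\qquad b_e=r\big(b(e)-e\cdot v_0\big).$$

We have $M_n(e)\ge nb_e$ and $M_n(e)/n\to b_e$. Since $v_0$ is interior, $b_e\ge b_0>0$ for all $e$.

Choose continuous coordinates near $z_0$ in which $G(x,y)=(2x,y/2)$, and let $B=[-1,1]^2$ in these coordinates. An arc *crosses* $B+k$ if it has a subarc in $B+k$ joining the sides $x=\pm1$. Put

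$$I^u=G^{n_1}([-1,1]\times\{0\}),\qquad I^s=G^{-n_1}(\{0\}\times[-1,1]).$$

Replacing $\{0\}$ by $[-2^{-n_2},2^{-n_2}]$ gives thin strips around these arcs. A *shadow* of $I^u+k$ or $I^s+k$ is a path in the corresponding translated strip that joins its short sides.

Take $n_1$ so large that $I^u$ has a topologically transverse intersection with $I^s+k$, away from their ends, for all $|k|\le1$. Such intersections survive small displacements. Hence, for $n_2$ large, every shadow of $I^u+k$ meets every shadow of $I^s+k'$ whenever $|k-k'|\le1$. This has the following consequence for a large fixed integer $R$.

**(R)** Take the square of side $2R$ centered at a lattice point. For each lattice point $k$ on its boundary, choose shadows of $I^u+k$ and $I^s+k$. Their union contains a closed path that winds once around every point within distance $2$ of the center.

Indeed, one can pass from the shadows at $k$ to those at the next lattice point. The resulting path follows the boundary of the square at a distance bounded independently of $R$.

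### B. Gluing flights and pauses

Call an arc *free* if it misses all the arcs $I^u+k$. Subarcs, integer translates and forward images of free arcs are free, because $G^{-1}I^u\subset I^u$.

**Proposition 2.** *Some free arc crosses $B$. There are constants $N,L,n_0,C$ with the following properties.*

*(i) If $\gamma$ crosses $B+k$, then $G^n\gamma$ crosses $B+A^{rn}k$ for every $n\ge0$.*

*(ii) If $\gamma$ is free, $\operatorname{diam}\gamma>L$ and $z\in\gamma$, then $G^N\gamma$ crosses some $B+k$ with $|\Pi(k-z)|\le L$.*

*(iii) If a free arc $\gamma$ crosses $B+k$, then for every unit $e$ and every $n\ge n_0$, the arc $G^n\gamma$ crosses some $B+k'$ with $e\cdot\Pi(k'-k)\ge M_n(e)-C$.*

*Proof.* (i) This follows from the local form of $G$. The new crossing can be chosen in $|y|\le2^{-n}$.

(ii) Center the square of (R) at a lattice point nearest to $z$. Suppose that, for each $k$ on its boundary, no subarc of $\gamma$ joins the long sides of the strip around $I^s+k$ inside that strip. If no component of a compact subset of a rectangle joins two opposite sides, a path in its complement joins the other two. So each $I^s+k$ has a shadow that misses $\gamma$. The arcs $I^u+k$ also miss $\gamma$. By (R), $\gamma$ is enclosed in a closed path of bounded size, which is impossible for large $L$. Thus $\gamma$ joins the long sides of one of these strips, and $N=n_1+n_2$ works.

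(iii) By translation we may start from $B$. We first show that, for each $k\in\mathbb Z^2$ and all $n\ge n(k)$, the image under $G^n$ of any arc crossing $B$ crosses $B+k$.

By (i), an iterate of the arc runs along any prescribed compact part of $W^u(z_0)$ as closely as we wish. It therefore passes through $W^s(z_0)+k$ to a definite depth on both sides. A further iterate crosses $B+A^jk$, where $j$ and the total time depend only on $k$. If $A$ is the identity, or if $k$ is horizontal, then $A^jk=k$. Otherwise $k-A^jk$ is horizontal, and we make this horizontal move first, noting that horizontal translations commute with $G$. Waiting in $B$ at the start gives all larger times. This proves the claim.

Apply the claim to $[-1,1]\times\{0\}$, with $B+k$ far from $I^u$. The crossing subarc lies in $W^u(z_0)\setminus I^u$, so it is free. Translating it back gives a free arc that crosses $B$.

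A crossing of $B+k$ becomes a shadow of $I^u+A^{rN}k$ after $N$ steps. Hence there is $N_1$, independent of $\gamma$, such that $G^{N_1}\gamma$ contains shadows of $I^u+k$ for all $k$ on the boundary of the square of (R) centered at $0$. Together with the arcs $I^s+k$, they contain a closed path that winds around all of $[0,1]^2$.

Apply $G^m$. Every point of $G^m[0,1]^2$ lies in the convex hull of the image path. So this path contains a point $z'$ with

$$e\cdot\Pi z'\ge M_m(e)-2\ge mb_0-2 .$$

Since $GI^s\subset I^s$, the images of the stable arcs have $\Pi$-projections in a fixed bounded set. The arc $G^{m+N_1}\gamma$ meets these images. For large $m$, it follows that this arc contains $z'$ and has diameter above $L$. Now use (ii) and $M_{m+N_1+N}(e)\le M_m(e)+C$. ∎

Iterating (iii) gives $M_{jn}(e)\ge j(M_n(e)-C)-C$. Letting $j\to\infty$, we obtain

$$M_n(e)\le nb_e+C_1\qquad\text{for all } n \text{ and } e. \tag{4}$$

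For maps homotopic to the identity, (4) is the bounded deviation theorem of [15,16]. The use of the mesh to prove it comes from [15].

Fix $e$. Call a time interval $[i,j]$ a *flight* of the orbit of $z$ if

$$e\cdot\Pi(G^jz-G^iz)\ge(j-i)b_e-C_1,$$

and a *pause* if $|\Pi(G^jz-G^iz)|\le C_1$. Both conditions are closed and depend only on the projection of $z$. After enlarging $C_1$, successive applications of (i) and (iii) to nested subarcs give:

**(G)** Any finite sequence of consecutive time intervals of lengths at least $n_0$, each marked "flight" or "pause", is realized by some orbit.

### C. Trapped classes

**Definition 3.** A chaotic class $Y$ is *trapped* if, for some $v$, the function $\psi_n-nv$ is bounded on $\mathrm{HC}(Y)$ uniformly in $n\ge0$.

This $v$ is rational, since $Y$ contains a periodic orbit.

**Proposition 3.** *At most one chaotic class is not trapped.*

*Proof.* Let $Y$ be such a class. Take a periodic orbit $O$ in one of its horseshoes, different from the orbit of the mesh saddle. If the lifted unstable manifolds of the points of $O$ were bounded, then $\psi_n-n\rho(O)$ would be uniformly bounded on the closure of $W^u(O)$. This closure contains $\mathrm{HC}(Y)$, so they are unbounded. The same holds for the stable manifolds.

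By Proposition 2(i),(ii), an arc $\gamma$ in a lift of $W^u(O)$ crosses $B$ within $|y|\le1/2$. Let $Y'$ be another such class, with orbit $O'$. The same statements for $G^{-1}$ give an arc in a lift of $W^s(O')$ that joins the sides $y=\pm1$ of $B$ within $|x|\le1/2$.

Every arc close to the latter meets $\gamma$. Thus the projection of $\gamma$ meets the stable manifolds of all points in a nonempty open subset of the horseshoe of $O'$. By (F2), one of these intersections is transverse. Points of $W^s(O')$ are dense in the horseshoe, so $W^u(O)$ meets $W^s(O')$ transversally. Exchanging the two classes gives $Y=Y'$. ∎

### D. Entropy of interrupted flights

**Proposition 4.** *There is a chaotic class $Y_*$ that is not trapped. The supremum $P(q)$ of the $q$-pressures of its measures satisfies*

$$P(q)>b(q)\qquad\text{for every }q\in\mathbb R^d. \tag{5}$$

*Proof.* Write $q=|q|e$. Choose $m\ge n_0$ with $mb_0>4C_1$. No flight contains a pause of length $m$. Indeed, apply (4) before and after the pause. The displacement along $e$ over the whole interval $[i,j]$ is then at most

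$$(j-i-m)b_e+3C_1<(j-i)b_e-C_1 .$$

Let $J\ge2$ and $T=(J+2)m$. For $1\le j\le J$, let $Q_j\subset\mathbb T^2$ be the set of points for which $[0,jm]$ and $[(j+1)m,T]$ are flights and $[jm,(j+1)m]$ is a pause. Let $Q_0$ be the set of points for which all $J+2$ consecutive intervals of length $m$ are pauses. These sets are compact, and they are pairwise disjoint by the previous paragraph. The displacement along $e$ under $G^T$ is at most $Tb_e/4$ on $Q_0$. On the other sets it is at least

$$(T-m)b_e-3C_1\ \ge\ Tb_e/2 . \tag{6}$$

Consider the points whose full $f^{rT}$-orbit stays in $Q_0\cup\dots\cup Q_J$. By (G) and compactness, their itineraries define a continuous factor map onto the full shift on $J+1$ symbols. Take the Bernoulli measure with weight $\delta\in(0,1)$ on the symbol $0$ and equal weights on the others. Lift it to an ergodic measure of $f^{rT}$, and average over $rT$ iterates of $f$. The result is an ergodic measure $\nu$ of $f$ with

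$$h(\nu)\ge\frac{(1-\delta)\ln J}{rT}.$$

Its typical orbits contain arbitrarily long strings of the symbol $0$ and of the symbol $1$. The displacement rates along these strings are at most $b_e/4$ and at least $b_e/2$. So the class of $\nu$ is not trapped, and by Proposition 3 it is the same class $Y_*$ for all our choices.

Let $\delta\to0$ and use (6). This gives

$$P(q)\ge b(q)+\frac{\ln J-|q|(mb_e+3C_1)}{rT}.$$

The number $m$ does not depend on $J$, so the numerator is positive for large $J$. ∎

## VI. Return and exit time distributions

### A. Return times

**Proposition 5.** *The function $P$ is real analytic on $\mathbb R^d$, with positive definite Hessian. For each $q$ there are a coding of $Y_*$, a finite set $\mathcal A$ of vertices and $P_0<P(q)$ such that:*

*(i) every measure of $Y_*$ with $q$-pressure above $P_0$ has an ergodic lift that charges a vertex of $\mathcal A$;*

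*(ii) for each $a\in\mathcal A$, the weights $p(\ell)=e^{q\cdot D(\ell)-P(q)|\ell|}$ form a probability distribution on the loops at $a$, under which $|\ell|$ has an exponential moment. With $v=\nabla P(q)$,*

$$\mathbb EX=0,\qquad \mathbb E\,XX^{\mathsf T}=\mathbb E|\ell|\cdot\operatorname{Hess}P(q). \tag{7}$$

*Proof. Step 1: (F5) applies to $q\cdot\psi$.* We follow the argument of [13], with (5) in place of the small-oscillation hypothesis.

A measure of $Y_*$ with pressure $P(q)$ has entropy at least $2\chi:=P(q)-b(q)>0$. By (F4), all such measures lift to one coding of $Y_*$, where they are equilibrium states of the edge potential $q\cdot D$. There is at most one such state [21].

Now let $\nu_n\in Y_*$ converge to $\nu$, with pressures tending to $P(q)$. By (F3), $\nu$ has pressure at least $P(q)$. It is carried by $\mathrm{HC}(Y_*)$. Its ergodic components of zero entropy have pressure at most $b(q)<P(q)$, and the others belong to $Y_*$ by (F1). Hence almost every component lies in $Y_*$ and has pressure $P(q)$.

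By uniqueness, $\nu$ is ergodic, and $h(\nu_n)\to h(\nu)\ge2\chi$. Ruelle's inequality and (F3) now give the hypotheses of (F5). This proves (i).

*Step 2: exponential tails.* Call a path an $\mathcal A$-excursion if its ends, and no other vertices, lie in $\mathcal A$. Let $u_n$ be the sum of $e^{q\cdot D}$ over the excursions of length $n$.

Suppose that $\limsup n^{-1}\ln u_n>P_0$. For a suitable large $n$, choose a pair of ends carrying at least $u_n/|\mathcal A|^2$. Close these excursions by a fixed path and concatenate them independently, with probabilities proportional to $e^{q\cdot D}$. We get an ergodic measure with pressure above $P_0$ and mass $O(1/n)$ on $\mathcal A$, contrary to (F5). So the excursions have finite total weight at some $\zeta<P(q)$.

This property survives the removal of a vertex $a'\neq a$ from the finite set. The excursions from $a'$ to itself are loops at $a'$. They omit at least one such loop, namely one through $a$. By (L1), their total weight is below $1$ at $\zeta=P(q)$, and hence also at some smaller $\zeta$. Summing a geometric series shows that the excursions of the smaller set have finite total weight there. Removing all vertices but $a$ gives

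$$\Phi_a(q,\zeta)<\infty\qquad\text{for some }\zeta<P(q). \tag{8}$$

*Step 3: the pressure equation.* By (3) and (8), each $\Phi_a$, $a\in\mathcal A$, is analytic near $(q,P(q))$. The function $P$ is Lipschitz. For $q'$ near $q$, measures of $Y_*$ whose $q'$-pressure is close to $P(q')$ therefore satisfy (i).

By (L1), $\Phi_a(q',P(q'))\le1$. If the inequality were strict for all $a\in\mathcal A$, then (L2) would bound these pressures away from $P(q')$. So equality holds for one $a$. It then holds for all $a$, because $\sum_n\Phi_a^n$ is the total weight of the closed paths at $a$, and its divergence does not depend on $a$. Thus

$$\Phi_a(q',P(q'))=1\qquad\text{for }q'\text{ near }q.$$

The implicit function theorem shows that $P$ is analytic, and two differentiations give (7).

Suppose finally that $e\cdot X=0$ on all loops for some $e\ne0$. The pressure equation gives $P(q+ue)=P(q)+u\,e\cdot v$ for small real $u$, and hence for all $u$ by analyticity. Since $P\ge b$, this forces $e\cdot v'=e\cdot v$ for all $v'\in\mathcal R$. That is impossible, because $\mathcal R$ has interior. ∎

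### B. Exit from a window

The next estimate is a quantitative form of the small deviation principle [8], for steps of random duration.

**Proposition 6.** *Let $(X_j,\tau_j)$ be independent and identically distributed, with $\tau_j\ge1$, $|X_j|\le C\tau_j$ and an exponential moment for $\tau_j$. Suppose that $\mathbb EX=0$ and $\mathbb EXX^{\mathsf T}=\Gamma\,\mathbb E\tau$, with $\Gamma$ positive definite. Put $S_n=\sum_{j\le n}X_j$ and $T_n=\sum_{j\le n}\tau_j$. Let $\partial W$ be smooth and $\lambda=\lambda(W,\Gamma)$. There is $C_0$ such that, for large $s$ and $\theta_\pm=\lambda s^{-2}\pm C_0s^{-3}\ln s$,*

$$\sup_{n,y}\ \mathbb E\big[e^{\theta_-T_n};\ y+S_j\in sW\text{ for }0\le j\le n\big]<\infty, \tag{9}$$

$$\inf_n\ \mathbb E\big[e^{\theta_+T_n};\ S_j\in sW\text{ and }\tau_j\le C_0\ln s\text{ for }1\le j\le n\big]>0. \tag{10}$$

*Proof.* Let $\phi$ be the positive Dirichlet eigenfunction, so that $\mathcal L\phi=-\lambda\phi$ in $W$. It is smooth up to the boundary, where $\nabla\phi\neq0$ by Hopf's lemma. Extend it to a smooth function that is negative outside $W$ and constant far away. With $M=2\lambda\max\phi$, we have on $W$

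$$(\mathcal L+\lambda)\phi^2+M\phi=\nabla\phi\cdot\Gamma\nabla\phi+\phi(M-\lambda\phi)\ge c_0>0 .$$

For a constant $\kappa$, put

$$g_\pm=\phi\pm\frac\kappa s\phi^2,\qquad\vartheta_\pm=\frac{\lambda}{s^2}\pm\frac{\kappa M}{s^3}.$$

For large $s$, the functions $g_\pm$ have the sign of $\phi$, and on $W$

$$\pm(s^{-2}\mathcal L+\vartheta_\pm)g_\pm\ge\tfrac12\kappa c_0s^{-3}.$$

Choose $\bar\tau=C\ln s$ so that $\mathbb E[e^{\vartheta_\pm\tau};\tau>\bar\tau]=O(s^{-5})$. Taylor's formula gives

$$\mathbb E\big[e^{\vartheta_\pm\tau}g_\pm(y+X/s);\ \tau\le\bar\tau\big]=g_\pm(y)+\mathbb E\tau\cdot(s^{-2}\mathcal L+\vartheta_\pm)g_\pm(y)+O(s^{-3}). \tag{11}$$

The constant in the error is independent of $\kappa$ once $s\ge\kappa$, since the $C^3$ norms of $g_\pm$ and the numbers $s^2\vartheta_\pm$ are then bounded. Fix $\kappa$ large. For $y\in W$, the left side of (11) is then at least $g_+(y)$ for the upper sign, and at most $g_-(y)-s^{-3}$ for the lower sign.

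Since $g_+\le0$ outside $W$, discarding the steps that leave $W$ preserves the first inequality. Iterating it from $y=0$ bounds the expectation in (10) below by $g_+(0)/\max g_+$.

For (9), let $W_s=(1-C's^{-1}\ln s)W$, with $C'$ so large that a step from $W_s$ with $\tau\le\bar\tau$ ends in $W$. There $g_-\ge0$, and the longer steps contribute $O(s^{-5})$. Therefore

$$\mathbb E\big[e^{\vartheta_-\tau}g_-(y+X/s);\ y+X/s\in W_s\big]\le g_-(y),\qquad y\in W_s .$$

Iterate this and use $\min_{W_s}g_->0$. We obtain (9) for the window $(s-C'\ln s)W$ with exponent $\vartheta_-$. Renaming $s-C'\ln s$ as $s$ changes $\lambda s^{-2}$ by $O(s^{-3}\ln s)$. ∎

## VII. Entropy

### A. Proof of Theorem 1

Proposition 1(i) and the variational principle show that $H(v)$ is at most the stated supremum.

For the converse, let $\nu$ be ergodic with $\rho(\nu)=v$, and let $0<\zeta<h(\nu)$. Lift $\nu$ by (F4) and choose a vertex that the lift charges. By (L2), the law $p$ of the first loop satisfies

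$$\mathbb EX=0,\qquad \operatorname{Ent}(p)>\zeta\,\mathbb E|\ell| . \tag{12}$$

We may take $p$ to have finite support. Indeed, the vectors $X(\ell)$ with $p(\ell)>0$ generate their linear span as a convex cone. Otherwise a nonzero linear form on the span would be nonnegative on all of them, contrary to $\mathbb EX=0$. Finitely many of these vectors already generate that cone. Truncate $p$ to a large finite set, cancel the small resulting mean by adding small masses to the generating loops, and normalize. The strict inequality in (12) persists.

Now take independent loops with law $p$. The bounded variable $U=-\ln p(\ell)-\zeta|\ell|$ has mean $2u>0$. For some $c>0$, the probability that $U_1+\dots+U_n<un$ is at most $e^{-cn}$.

Fix $0<c'<\min(c,u)$. For a large enough ball $V$, the first $n$ partial sums stay in $V$ with probability at least $c''e^{-c'n}$, where $c''>0$. This follows from (10), applied with $\tau=1$ in the span of the steps, and is trivial if that span is zero. Summing over the confined words of $n$ loops gives

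$$\sum e^{-\zeta|w|}\ge e^{un}\big(c''e^{-c'n}-e^{-cn}\big)\longrightarrow\infty .$$

By Proposition 1, $H(v)\ge\zeta$. ∎

### B. Proof of Theorem 2

*Parts (a) and (d).* For $v\in\operatorname{int}\mathcal R$ put

$$H_*(v)=\min_q\big(P(q)-q\cdot v\big).$$

By (5), the minimum exists and is positive. By Proposition 5, it is attained at a unique $q$, which satisfies $\nabla P(q)=v$ and depends analytically on $v$. Moreover,

$$\operatorname{Hess}H_*(v)=-\big(\operatorname{Hess}P(q)\big)^{-1}.$$

For this $q$, the probability of a word in Proposition 5(ii) is

$$p(w)=e^{q\cdot X(w)-H_*(v)|w|}. \tag{13}$$

By (L1) and (7), independent loops with this law define a measure $\nu_v$ with rotation vector $v$ and entropy $H_*(v)$. No measure of $Y_*$ with rotation vector $v$ has larger entropy, by the definition of $P$.

Let $H_0(v)$ be the supremum of the entropies in trapped classes with vector $v$, or $0$ if there are none. Theorem 1 gives $H=\max(H_*,H_0)$. Define

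$$\mathcal E=\{v\in\operatorname{int}\mathcal R:\ H_0(v)\ge H_*(v)\}.$$

Since $H_*$ is positive and continuous, (F1) shows that $\mathcal E$ has no accumulation point in $\operatorname{int}\mathcal R$ and is empty for transitive maps. Its points are rational. Outside $\mathcal E$ we have $H=H_*$ and $\Gamma(v)=\operatorname{Hess}P(q)$, which proves (a).

If $v\in\mathcal E$, then (F1) shows that $H(v)$ is the supremum of the entropies in a single trapped class $Y$. For large $s$ we have $\mathrm{HC}(Y)\subset Z(sW,v)$. Proposition 1(i) gives (d).

*Part (b), lower bound.* Let $v\notin\mathcal E$, and first let $\partial W$ be smooth. By (7), Proposition 6 applies to the loops at each $a\in\mathcal A$, with $\tau=|\ell|$ and the same matrix $\Gamma(v)$.

The words in (10) satisfy $|X(w)|\le Cs$. By (13), for fixed $s$ the sum of $e^{-(H(v)-\theta_+)|w|}$ over these words is bounded away from zero uniformly in the number $n$ of loops. Summing over $n$ and using Proposition 1(ii) gives

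$$h\big((s+C\ln s)W,v\big)\ge H(v)-\theta_+ . \tag{14}$$

*Part (b), upper bound.* Let $\nu$ be an ergodic measure on $Z(sW,v)$. The number $\max\big(H_0(v),P_0-q\cdot v\big)$ is less than $H(v)$ and independent of $s$. So we only need to treat measures whose entropy exceeds it. Such a measure belongs to $Y_*$ and has an ergodic lift that charges some $a\in\mathcal A$.

By (3), for almost every loop sequence of this lift there is $y\in\mathbb Z^d$ such that $y+S_j\in s'W$ for all $j\ge0$, where $s'=s+C$. There are only finitely many possible $y$. Put $\zeta=H(v)-\theta_-(s')$. By (9) and (13), the sum of $e^{-\zeta|w|}$ over all words of $n$ loops with this property is at most a constant $C_s$ independent of $n$. Jensen's inequality gives

$$\operatorname{Ent}(w_n)\le\zeta\,\mathbb E|w_n|+\ln C_s .$$

By (L2), $h(\nu)\le\zeta$. Hence, for large $s$,

$$h(sW,v)\le H(v)-\theta_-(s+C). \tag{15}$$

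Inequalities (14) and (15), with Proposition 1(i), prove (1) with error $O(s^{-3}\ln s)$.

A general $W$ lies between $W'$ and $(1+\delta)W'$ for some smooth convex $W'$, with $\delta$ arbitrarily small. The entropy and the eigenvalue are monotone in the window, and $\lambda((1+\delta)W',\Gamma)=(1+\delta)^{-2}\lambda(W',\Gamma)$. This gives (1) for $W$.

*Part (c).* Under the stationary loop measure, let $N_t$ be the number of loops that begin in $[0,t)$. It is a stopping time with mean $t/\mathbb E|\ell|$. By Wald's identity and (7), the matrix of second moments of $S_{N_t}$ is $t\,\Gamma(v)$. The difference $\psi_t-tv-S_{N_t}$ is bounded by a constant times the lengths of the loops that straddle the times $0$ and $t$. By stationarity and the exponential moment, it is bounded in $L^2$. This gives (2). ∎

## VIII. Traveling waves of entropy

### A. Speed and amplitude

The part of $\ln C(\epsilon;t,sW,v)$ that survives the limits of Definition 2 is $tH(sW,v)$. The entropy removed by the walls of the window is therefore

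$$\Delta S(t,s)=t\,[H(v)-H(sW,v)].$$

For $v\in\operatorname{int}\mathcal R\setminus\mathcal E$, Theorem 2 gives $\Delta S\sim\lambda t/s^2$, that is,

$$\ln\Delta S=\eta-2\xi+\ln\lambda(W,\Gamma(v))+o(1). \tag{16}$$

Thus a power law of the kind assumed in [1] does hold, and the quantity that obeys it is the entropy deficit. Its fronts have speed $c=1/2$, independently of the map, the velocity and the shape of the window.

By (2), the transport exponent of $\nu_v$ is $\mu=1$ along every spatial direction. So the relation $\mu=2c$ is valid when transport is measured with $\nu_v$. In addition, the amplitude of the wave and the diffusion matrix are both determined by the function $H(v)$.

### B. Two examples

*The web map.* The four-fold web map used in [1] is $F_0(x,y)=(y,-x-K\sin y)$, with period lattice $2\pi\mathbb Z^2$. Its square is $-F_1$, where

$$F_1(x,y)=(x',\,y-K\sin x'),\qquad x'=x+K\sin y .$$

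The map $F_1$ is odd, so $F_0^4=F_1^2$. Up to conjugacy, $F_1$ is a kicked Harper map with parameters of equal absolute value. Its rotation set has nonempty interior for every $K\neq0$ [22]. Theorem 2 therefore applies to $F=F_0^4$ for all $K\ne0$.

The map $F_0$ commutes with $F$, preserves $Y_*$, and turns rotation vectors through a right angle. Hence $\nabla P(0)=0$, and $\operatorname{Hess}P(0)$ is a multiple $\Gamma_0$ of the identity. If $0\notin\mathcal E$ and $W$ is the unit disk, then

$$H(sW,0)=H(0)-\frac{j_0^2\,\Gamma_0}{2s^2}+O(s^{-3}\ln s),$$

where $j_0$ is the first zero of the Bessel function $J_0$.

The simulations quoted in [1] give the exponents $1.25$ and $1.50$ along different directions. Whatever the exponents of area-typical orbits may be, (16) shows that they do not change the speed of this entropy wave.

*The standard map.* The map $(x,y)\mapsto(x+y+K\sin x,\ y+K\sin x)$ is homotopic to a Dehn twist. Its rotation interval has interior when there is no rotational invariant circle [23], in particular for $K\ge63/64$ [24]. For $v\in\operatorname{int}\mathcal R\setminus\mathcal E$, orbits whose momentum stays within $s$ of $nv$ then have entropy

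$$H([-s,s],v)=H(v)-\frac{\pi^2}{8\,|H''(v)|\,s^2}+O(s^{-3}\ln s).$$

## IX. Conclusions

For a smooth torus map and a velocity inside its rotation set, the entropy in a growing window has only two possible behaviors. Either it saturates at a finite width, which requires a trapped class and occurs only at isolated rational velocities, or it follows the diffusive law (1). Long flights cannot produce another exponent, because their interruptions generate enough entropy to give (5).

The limit $t\to\infty$ is taken here before the window grows. We make no claim about transport with respect to area, or about the polynomial complexity of systems with zero entropy. For velocities on the boundary of the rotation set, and for maps of finite smoothness, Theorem 1 gives the leading term, but the rate of convergence remains open.
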